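\documentclass{elsarticle}
\usepackage{amssymb, amsmath, enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{remark}[theorem]{Remark}
\newproof{proof}{Proof}
\newproof{pot}{Proof of Theorem \ref{main}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{frontmatter}

\title{A short proof of the characterization of almost universal ternary quadratic polynomials with conductor 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haensch determined which positive ternary quadratic polynomials with conductor 2 miss only finitely many positive integers. We give a short proof of this characterization in which no local spinor norm group is computed. Necessity follows from an elementary factorization, and sufficiency from explicit symmetries and the theorem of Duke and Schulze-Pillot. We also correct a misprinted power of 2 in one clause of the statement.
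\end{abstract}

\begin{keyword}
almost universal polynomials \sep ternary quadratic forms

\MSC[2020] 11E12 \sep 11E20 \sep 11E25
\end{keyword}

\end{frontmatter}

\section{Introduction}

A polynomial is \emph{almost universal} if its values at integer points include every sufficiently large integer. For positive definite quadratic forms this property requires at least four variables, and the quaternary case was settled by Bochnak and Oh \cite{BO09}. Once linear terms are allowed, three variables can suffice, as the sum of three triangular numbers shows. Completing the square turns the problem into one about a coset $\nu+N$ of a lattice; see \cite{CO13}. Ternary sums of squares and triangular numbers were studied by Kane and Sun \cite{KS10} and by Chan and Oh \cite{CO09}. Haensch treated ternary cosets whose \emph{conductor}, the order of $\nu$ modulo $N$, is an odd prime power \cite{H14} or equals 2 \cite{H15}. This paper gives a simpler proof of the latter result.

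The setting is that of \cite{H15}. Let $N$ be a $\Z$-lattice on a positive definite ternary space $V$ over $\Q$, with bilinear form $B$ and $Q(x)=B(x,x)$. Let $\nu\in V\setminus N$ satisfy
\begin{gather}
2\nu\in N, \tag{I}\label{R1}\\
Q(\nu+N)\subseteq\Z\quad\text{and}\quad B(\nu,N)\subseteq\Z, \tag{II}\label{R2}\\
\{Q(x)+2B(\nu,x):x\in N\}\text{ generates }2^\alpha\Z,\text{ with }\alpha>0. \tag{III}\label{R3}
\end{gather}
The polynomial in question is
\[
H(x):=\frac{Q(x)+2B(\nu,x)}{2^\alpha}=\frac{Q(\nu+x)-Q(\nu)}{2^\alpha},\qquad x\in N.
\]
Write $Q(\nu)=2^\beta\epsilon$ with $\epsilon$ odd, and put
\[
a:=\alpha-\beta,\qquad \delta:=\ord_2(dN)-3\beta,\qquad
\lambda:=\begin{cases}1&\text{if $\delta$ is even,}\\ 2&\text{if $\delta$ is odd.}\end{cases}
\]
Let $t$ be the product of the odd primes which divide the discriminant $dN$ to an odd power. Call an odd prime $p$ \emph{split} if $\big(\frac{-\lambda}{p}\big)=1$ and \emph{inert} otherwise. We write $\s$ and $\n$ for scale and norm, and $G_2$ for the orthogonal complement of $\nu$ in $N_2$. The clauses below are numbered as in \cite[Theorem 1]{H15}.

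\begin{theorem}\label{main}
The polynomial $H$ is almost universal if and only if $Q(N_p)=\Z_p$ for all odd primes $p$ and at least one of (1)--(4) is satisfied.
\begin{enumerate}[(1)]
\item $a=1$, and either
 \begin{enumerate}[(a)]
 \item $B(\nu,N_2)=2^{\beta-1}\Z_2$; or
 \item $B(\nu,N_2)\subseteq2^\beta\Z_2$, together with one of:
  \begin{enumerate}[(i)]
  \item $2\s(N)=\n(N)=2^{\beta+2}\Z$;
  \item $N_2$ is diagonalizable and $\delta=3$;
  \item $N_2$ is diagonalizable, $\delta=5$ and $B(\nu,N_2)=2^{\beta+1}\Z_2$.
  \end{enumerate}
 \end{enumerate}
\item $a=2$, and either
 \begin{enumerate}[(a)]
 \item $B(\nu,N_2)=2^\beta\Z_2$, together with one of:
  \begin{enumerate}[(i)]
  \item $\delta$ is odd;
  \item $\delta=4$;
  \item an inert prime divides $t$;
  \item $N_2$ has a binary Jordan component whose discriminant has square-free part $\equiv5\pmod 8$; or
  \end{enumerate}
 \item $B(\nu,N_2)=2^{\beta+1}\Z_2$ and $\n(G_2)=2^{\beta+2}\Z_2$, together with one of:
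  \begin{enumerate}[(i)]
  \item $\delta$ is odd;
  \item $\delta=6$;
  \item an inert prime divides $t$.
  \end{enumerate}
 \end{enumerate}
\item $a=3$, together with one of:
 \begin{enumerate}[(a)]
 \item $G_2$ is not diagonalizable;
 \item $\n(G_2)=2^\alpha\Z_2$, and $\delta$ is even or equals $9$;
 \item $\n(G_2)=2^{\alpha+1}\Z_2$ and $\delta$ is odd;
 \item an inert prime divides $t$;
 \item $t\not\equiv\epsilon\pmod 8$;
 \item $\n(G_2)=2^\alpha\Z_2$ and $G_2$ does not represent $2^\alpha\epsilon$.
 \end{enumerate}
\item $a\in\{2,3\}$ and $H$ represents $(t-\epsilon)/2^a$.
\end{enumerate}
\end{theorem}

This differs from the statement in \cite{H15} in one place: clause (3f) is printed there with $2^\alpha Q(\nu)$ instead of $2^\alpha\epsilon$. The two agree when $\beta=0$, and the condition above is the one used in the proof in \cite{H15}. The correction is necessary, since Remark \ref{misprint} gives a counterexample to the printed version.

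The proof in \cite{H15}, the only one known to us, determines case by case whether $t$ is a primitive spinor exception. After a series of lemmas on the shape of $N_2$, it evaluates dyadic spinor norm groups by the formulae of Earnest and Hsia \cite{EH75,EH78}, and relative spinor norm groups by those of Earnest, Hsia and Hung \cite{EHH94}. It then uses work of Schulze-Pillot \cite{SP00} to produce infinitely many unrepresented integers.

We use none of these results. For necessity, the spinor theory is replaced by Lemma \ref{factor}, which factors the Gram determinant of two vectors and handles all the exceptional lattices at once. For sufficiency, one suitable pair of symmetries is enough (Lemma \ref{spinor}). The lemmas on $N_2$ become unnecessary because we split $\nu$ off the lattice $\Z_2\nu+N_2$ at the outset. The one deep input, which the two proofs share, is the theorem of Duke and Schulze-Pillot.

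Several of the ideas have earlier sources. The passage from the coset to a lattice, including the auxiliary lattice for (1a), is taken from \cite{CO09,H15}, and Lemma \ref{odd} is essentially \cite[Lemma 2.1]{CO09}. The proof of Lemma \ref{spinor} is the classical argument of Kneser \cite{K61}; see also Hsia \cite{Hs76}. The phenomenon in Lemma \ref{factor} was observed by Jones and Pall \cite{JP39} and explained through spinor genera in \cite{E80,SP00}. Our proof of it is a coordinate-free version of a difference-of-squares argument known for particular forms, such as Kaplansky's in \cite[Section 2]{J10}. Colliot-Th\'el\`ene and Xu \cite{CX09} interpret arguments of that kind as Brauer--Manin obstructions.

\section{Preliminaries}

Our notation is that of O'Meara \cite{OM}. Thus $\theta$ is the spinor norm, $\tau_x$ is the symmetry in $x$, and $(\ ,\ )_p$ is the Hilbert symbol. We call $Q(x)$ the norm of $x$, and a lattice \emph{integral} if $B$ takes integer values on it. Besides Witt's theorems, Hilbert reciprocity, the Hasse--Minkowski theorem and Jordan splittings, we use the following.

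\begin{enumerate}[(A)]
\item A positive definite integral ternary lattice represents every sufficiently large integer that is primitively represented by some lattice in its spinor genus \cite[Corollary to Theorem 3]{DSP90}.
\item Let $e<0$ be rational. For each prime $p$ let $z_p\in\Q_p^\times$, and suppose that the symbols $(z_p,e)_p$ are almost all 1 and have product 1. Then some rational $c>0$ has $(c,e)_p=(z_p,e)_p$ for all $p$ \cite[Ch.~III, Theorem 4]{Se}.
\item Every positive rational number is the spinor norm of a rotation of $V$ \cite[101:8]{OM}.
\item A modular $\Z_2$-lattice whose norm equals its scale is diagonalizable. An anisotropic binary $\Z_2$-lattice which is not diagonalizable has quadratic form $2^i(y^2+yz+z^2)$ for some $i$ \cite[93:11, 93:15]{OM}.
\end{enumerate}

In this section $L$ is a lattice on $V$ with $Q(L_p)=\Z_p$ for all odd $p$, and its discriminant $d$ lies in $\lambda t\,\Q^{\times2}$, where $\lambda\in\{1,2\}$ and $t$ is odd and square-free. A \emph{root} of $L_p$ is a vector $x\in L_p$ with $Q(x)\ne0$ and $2B(x,L_p)\subseteq Q(x)\Z_p$. The symmetry in a root preserves $L_p$.

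Put $\psi(z):=(z,-\lambda)_2$. For a unit $u\in\Z_2^\times$,
\begin{equation}\label{psi}
\psi(2^ku)=1\iff
\begin{cases}u\equiv1\pmod4&\text{if }\lambda=1,\\ u\equiv1,3\pmod 8&\text{if }\lambda=2.\end{cases}
\end{equation}
So $\psi$ equals $1$ at $2$, at split primes and on $1+4\lambda\Z_2$. It equals $-1$ at $-1$ and at inert primes.

\begin{lemma}\label{odd}
We have $L_p\cong\lan1,-1,-d\ran$ for all odd $p$, and $V\cong\lan t,t,\lambda t\ran$. The space $V_2$ is anisotropic and does not represent $-d$.
\end{lemma}

\begin{proof}
Let $p$ be odd. Both square classes of units are represented, so the unimodular component of $L_p$ has rank at least 2. If it were anisotropic it would have rank 2, and the values of $L_p$ of order 1 would lie in a single square class. Hence it is isotropic, and $\lan1,-1\ran$ splits off.

The spaces $V$ and $\lan d,d,d\ran$ have the same discriminant, are positive definite, and are isotropic at every odd prime. They are therefore isometric at every place other than 2, hence at 2 by reciprocity, and hence over $\Q$. Finally, $\lan2,2\ran\cong\lan1,1\ran$ over $\Q$, and over $\Q_2$ the form $\lan1,1,1\ran$ is anisotropic and does not represent $-1$. \qed
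\end{proof}

\begin{lemma}\label{spinor}
Let $L$ be integral. If a sufficiently large odd integer $n$ is represented by $L_2$ but not by $L$, then
\begin{enumerate}[(1)]
\item $n=tm^2$ for an odd integer $m$;
\item no inert prime divides $t$; and
\item $\psi(Q(x))$ has the same value for all roots $x$ of $L_2$.
\end{enumerate}
In particular, if $L_2$ represents all units, then $L$ represents all large odd integers.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{kneser}
(Q(x)Q(y),-nd)_p=1\quad\text{for every prime $p$ and all roots $x,y$ of $L_p$.}
\end{equation}
Each $L_p$ represents $n$ primitively, by Lemma \ref{odd} for odd $p$ and because $n$ is odd for $p=2$. So there is $v\in V$ with $Q(v)=n$. By Witt's theorem there are $\sigma_p\in O(V_p)$, almost all trivial, such that $v$ is a primitive vector of $\sigma_pL_p$. Replacing $\sigma_p$ by $-\sigma_p$ where necessary, we may take them to be rotations.

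Suppose that \eqref{kneser} fails for some $p,x,y$. Replacing that $\sigma_p$ by $\sigma_p\tau_x\tau_y$ leaves $\sigma_pL_p$ unchanged and reverses the sign of $(\theta(\sigma_p),-nd)_p$. We may thus assume that these symbols have product 1. By (B) there is a rational $c>0$ such that, for every $p$, we can write $c\,\theta(\sigma_p)=\xi_p^2+nd\,\eta_p^2$ with $\xi_p,\eta_p\in\Q_p$.

The plane $v^\perp$ has an orthogonal basis $f,g$ with $Q(g)=nd\,Q(f)$. The rotation $\rho_p:=\tau_f\tau_{\xi_pf+\eta_pg}$ fixes $v$, and $\theta(\rho_p\sigma_p)=c$. For almost all $p$ we can take $\xi_p,\eta_p\in\Z_p$ with $\xi_p^2+nd\,\eta_p^2=c$. For almost all $p$, then, $f$ and $\xi_pf+\eta_pg$ are vectors of unit norm in $L_p$, so that $\rho_p\sigma_pL_p=L_p$. Hence there is a lattice $L'$ with $L'_p=\rho_p\sigma_pL_p$ for all $p$. It contains $v$ as a primitive vector, and by (C) it lies in the spinor genus of $L$. For large $n$ this contradicts (A), which proves the claim.

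For odd $p$, every unit is the norm of a root of $L_p$, so \eqref{kneser} forces $\ord_p(nd)$ to be even. This gives (1), and hence $-nd\in-\lambda\Q^{\times2}$. For $p\mid t$, roots of norms $-1$ and $-d$ now give $(d,-\lambda)_p=1$, which is (2). Taking $p=2$ gives (3). For the last assertion, vectors of norms $1$ and $-1$ are roots of $L_2$ which violate (3). \qed
\end{proof}

\begin{lemma}\label{factor}
Let $L$ be integral, and suppose that no inert prime divides $t$. Suppose also that $L_2\cong\lan\epsilon,\epsilon r,\epsilon s\ran$, where $\epsilon$ is a unit and
\begin{equation}\label{flat}
r\equiv\lambda k^2\quad\text{and}\quad s\equiv0\pmod{16\lambda}\qquad\text{for some }k\in\Z_2.
\end{equation}
If $L$ represents $tp^2$ for a split prime $p$ and $t\ell^2$ for an inert prime $\ell\nmid d$, then $L$ represents $t$.
\end{lemma}

\begin{proof}
Take $x,y\in L$ with $Q(x)=tp^2$ and $Q(y)=t\ell^2$, and put $A:=tp\ell$ and $b:=B(x,y)$. As $A$ is odd, we may change the sign of $y$ to arrange $4\nmid A+b$. Let $y'$ be the projection of $y$ to $x^\perp$. The Gram determinant of $x,y$ is
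\[
D=(A-b)(A+b)=Q(x)Q(y').
\]

Suppose that $\ell\mid b$. We have $L_\ell=\Z_\ell x\perp W$, where $W$ is unimodular of discriminant $\lambda$ and so is anisotropic modulo $\ell$. Since $y'\in W$ and $\ell\mid Q(y')$, we get $y'\in\ell W$. Thus $y=y'+bx/Q(x)$ lies in $\ell L$, and $y/\ell$ represents $t$.

It remains to rule out $\ell\nmid b$. In that case $D\neq0$. By Lemma \ref{odd} and Witt cancellation, $x^\perp\cong\lan t,\lambda t\ran$, so $D=\xi^2+\lambda\eta^2$ with $\xi,\eta\in\Q$. Hence $A\pm b>0$, and every inert prime divides $D$ to an even power. No inert prime divides both $A-b$ and $A+b$, because $\ell$ is the only one dividing $A$. Therefore $\psi(A+b)=1$. Since $\psi(2A)=-1$, the integer
\[
m:=2A(A+b)=(A+b)^2+D
\]
has $\psi(m)=-1$.

On the other hand, computing $D$ in the diagonal basis of $L_2$ and using \eqref{flat},
\[
D\equiv\epsilon^2r(x_1y_2-x_2y_1)^2\equiv\lambda e^2\pmod{16\lambda}
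\]
for some $e\in\Z_2$. As $8\nmid m$, it follows that $(A+b)^2+\lambda e^2\in m(1+4\lambda\Z_2)$. The left side is a norm from $\Q_2(\sqrt{-\lambda})$, so $\psi(m)=1$, a contradiction. \qed
\end{proof}

\section{Proof of Main Theorem}

If $H$ is almost universal, then the compact set $H(N_p)\subseteq\Z_p$ is dense in $\Z_p$, so
\begin{equation}\label{local}
Q(\nu+N_p)=Q(\nu)+2^\alpha\Z_p\quad\text{for every prime }p.
\end{equation}
For odd $p$ this says that $Q(N_p)=\Z_p$, which we assume from now on.

Replacing $Q$ by $2^{-\beta}Q$ changes neither $H$, nor $a,\delta,\epsilon,t$, nor the truth of any clause of the theorem. We make this replacement, and make no further use of \eqref{R2} or of the inequality $\alpha>0$. Thus
\[
\beta=0,\qquad \alpha=a,\qquad Q(\nu)=\epsilon,\qquad \delta=\ord_2(dN),\qquad dN\in\lambda t\,\Q^{\times2}.
\]
Section 2 now applies to each lattice that agrees with $N$ at all odd primes, in particular to $M:=\Z\nu+N$.

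\begin{pot}
\emph{Step 1: passage to a lattice.} If $a\le0$, no clause holds. Also \eqref{local} fails at 2, because its right side contains $0$ while $V_2$ is anisotropic. So let $a\ge1$. Polarizing \eqref{R3} gives $\s(N)\subseteq2^{a-1}\Z$, and then \eqref{R1} gives
\[
2\epsilon=B(\nu,2\nu)\in B(\nu,N)\subseteq2^{a-2}\Z.
\]
Hence $a\le3$, and either (1a) holds or $B(\nu,N)\subseteq\Z$.

Suppose that (1a) holds. The lattice $L:=\Z\nu+2N$ is integral, and its vectors of odd norm lie in $\nu+N$. Choose $x\in N$ with $2B(\nu,x)$ odd. For $k=0,1,2,3$, the numbers
\[
Q(\nu+2kx)=\epsilon+2k\big(2B(\nu,x)+2kQ(x)\big)
\]
cover the odd classes modulo 8. So $L_2$ represents all units, and $H$ is almost universal by Lemma \ref{spinor}.

From now on $B(\nu,N)\subseteq\Z$. Then $M$ is integral, and $Q$ is even on $N$ and odd on $\nu+N$. Consequently
\begin{equation}\label{equiv}
H\text{ represents the integer }k\iff M\text{ represents }\epsilon+2^ak.
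\end{equation}
Let $U\subseteq\{1,3,5,7\}$ be the set of odd values of $Q/\epsilon$ on $M_2$, taken modulo 8. By \eqref{R3}, $a=3$ exactly when $U=\{1\}$, and $a=2$ exactly when $U=\{1,5\}$. Units that are congruent modulo 8 differ by a square factor. So \eqref{local}, \eqref{equiv} and Lemma \ref{spinor} give two criteria.
\begin{itemize}
\item If $a=1$, then $H$ is almost universal if and only if $|U|=4$.
\item If $a\ge2$, then $M_2$ represents all of $\epsilon+2^a\Z_2$. Hence either $H$ is almost universal, or there are arbitrarily large $n\equiv\epsilon\pmod{2^a}$, not represented by $M$, for which Lemma \ref{spinor}(1)--(3) hold with $L=M$.
\end{itemize}

\medskip\noindent
\emph{Step 2: the lattice $M_2$.} Write $M_2=\Z_2\nu\perp K$, so that $\delta=2+\ord_2(dK)$. The sublattice $N_2$ consists of the vectors of even norm. If $\n(K)=\Z_2$, then $B(\nu,N_2)=\Z_2$. Otherwise $N_2=\Z_2(2\nu)\perp K$, so that $B(\nu,N_2)=2\Z_2$ and $G_2=K$.

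Suppose that $K$ is not diagonalizable. By (D) its form is $2^i(y^2+yz+z^2)$ with $i\ge1$. Every element of $2^i\Z_2^\times$ is then the norm of a root of $M_2$ lying in $K$, and $i$ is odd because $V_2$ is anisotropic. If $i\ge3$, then $a=3$ and (3a) holds. Roots of norms $\pm2^i$ violate Lemma \ref{spinor}(3), so $H$ is almost universal. If $i=1$, then $a=1$, $\delta=2$ and $\n(N_2)=2\Z_2$, so no clause holds. Here $M_2$ misses the unit $-dM$, so $H$ is not almost universal.

We may therefore fix an orthogonal basis, beginning with $\nu$, in which
\[
Q/\epsilon=x_1^2+rx_2^2+sx_3^2,\qquad r=2^iu,\quad s=2^jw,\quad 0\le i\le j,\quad u,w\in\Z_2^\times.
\]
Then $\delta=i+j+2$ and $t\equiv\epsilon uw\pmod8$. Anisotropy means that $(-r,-s)_2=-1$. In particular,
\begin{equation}\label{aniso}
u\equiv w\equiv1\pmod4\quad\text{if $i$ and $j$ are both even.}
\end{equation}
When $i=0<j$, the vectors $(2,0,0)$, $(1,1,0)$, $(0,0,1)$ form a basis of $N_2$, and
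\begin{equation}\label{gram}
N_2\cong\epsilon\begin{pmatrix}4&2\\2&1+r\end{pmatrix}\perp\lan\epsilon s\ran.
\end{equation}

If $i\ge3$, then $U=\{1\}$ and $a=3$. If $i=2$, or if $i=0$, $j\ge2$ and $u\equiv1\pmod4$, then $U=\{1,5\}$ and $a=2$. All other cases appear in the next table, which shows that they have $a=1$.

\medskip\noindent
\emph{Step 3: $a=1$.}
\[
\begin{array}{l|l|l}
\text{case}&\text{elements of }U&\text{clause}\\ \hline
i=0,\ j\ge2,\ u\equiv3\ (\mathrm{mod}\ 4)&1,\ 1+4r,\ r,\ 4+r&\text{(1b)(i)}\\
i=0,\ j=1&1,\ 1+4r,\ 1+s,\ 1+4r+s&\text{(1b)(ii)}\\
i=1,\ j=2&1,\ 1+r,\ 1+s,\ 1+r+s&\text{(1b)(iii)}\\ \hline
i=j=0&1,\ 1+r+s&\text{none}\\
i=j=1&1,\ 1+r&\text{none}\\
i=1,\ j\ge3&1,\ 1+r&\text{none}
\end{array}
\]
In the first three rows $|U|=4$. The stated clause follows from \eqref{gram} in the first row, from \eqref{gram} and (D) in the second, and from $N_2=\Z_2(2\nu)\perp K$ in the third.

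In the last three rows $|U|<4$. Indeed, when $i=j$ the missing square class of $-dM$ contains a unit, and in the last row $U=\{1,1+r\}$. Clauses (ii) and (iii) fail because $\delta\ne3,5$. Clause (i) implies $\delta\ge3$, so it fails when $i=j=0$. It fails when $i=1$ because then $\n(N_2)=2\Z_2$. This proves the theorem for $a=1$.

\medskip\noindent
\emph{Step 4: $a\ge2$, sufficiency.} If (4) holds, then $M$ represents $t$, and hence every $tm^2$. If (3e) holds, then no $tm^2$ is congruent to $\epsilon$ modulo 8. In both cases $H$ is almost universal by Lemma \ref{spinor}(1). An inert prime divides $t$ exactly when one of (2a)(iii), (2b)(iii), (3d) holds, and then Lemma \ref{spinor}(2) applies. For the rest of the proof we may thus assume that
\begin{equation}\label{standing}
\text{no inert prime divides $t$, and $t\equiv\epsilon\ (\mathrm{mod}\ 8)$ if $a=3$.}
\end{equation}

By Step 2, the remaining clauses are conditions on $i$ and $j$ alone, with two exceptions.

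Clause (2a)(iv) matters only when (2a)(i) and (ii) fail, that is, when $i=0$ and $j\ge4$ is even. By \eqref{gram}, the Gram determinant of any two vectors of $N_2$ is then $4u$ times a square modulo 32. A binary Jordan component has discriminant of order 2, so the clause says that $u\equiv5\pmod8$.

Clause (3f) matters only when (3b) fails, that is, when $i=3$ and $j\ge6$ is even. Here $w\equiv u\pmod 8$ by \eqref{standing}, so anisotropy reads $-1=(-2u,-u)_2=(-2,-u)_2$. Thus $u\equiv1$ or $3\pmod8$. Since $K$ represents $8\epsilon$ exactly when $u\equiv1\pmod 8$, the clause says that $u\equiv3\pmod8$.

Hence, under \eqref{standing}, (2) or (3) holds exactly in the following cases.
\[
\begin{array}{l|l|c|c|l}
\text{clause}&\text{case}&\lambda&x&Q(x)/\epsilon\\ \hline
\text{(2a)(i)}&i=0,\ j\text{ odd}&2&(1,2,0)&1+4u\\
\text{(2a)(ii)}&i=0,\ j=2&1&(2,2,1)&4(1+u+w)\\
\text{(2a)(iv)}&i=0,\ j\ge4\text{ even},\ u\equiv5\ (8)&1&(1,1,0)&1+u\\
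\text{(2b)(i)}&i=2,\ j\text{ odd}&2&(1,1,0)&1+4u\\
\text{(2b)(ii)}&i=j=2&1&(2,1,1)&4(1+u+w)\\
\text{(3b)}&i=3,\ j\text{ odd}&1&(2,1,0)&4(1+2u)\\
\text{(3b)}&i=3,\ j=4&2&(2,0,1)&4(1+4w)\\
\text{(3c)}&i=4,\ j\text{ odd}&2&(2,1,0)&4(1+4u)\\
\text{(3f)}&i=3,\ j\ge6\text{ even},\ u\equiv3\ (8)&2&(2,1,0)&4(1+2u)
\end{array}
\]
Each listed $x$ is a root of $M_2$: either $\ord_2Q(x)\le1$, or $\ord_2Q(x)=2$ and $B(x,M_2)\subseteq2\Z_2$. The odd part of $Q(x)/\epsilon$ is $3$ modulo 4 when $\lambda=1$ (use \eqref{aniso} for $1+u+w$), and is $5$ or $7$ modulo 8 when $\lambda=2$. By \eqref{psi}, the roots $x$ and $\nu$ violate Lemma \ref{spinor}(3). So $H$ is almost universal.

\medskip\noindent
\emph{Step 5: $a\ge2$, necessity.} Suppose that $H$ is almost universal and that (2) and (3) fail. Then \eqref{standing} holds, and we are in one of the cases absent from the last table:
\begin{itemize}
\item $\lambda=1$ and $j\ge4$, with $i=0$ and $u\equiv1\pmod8$, or $i=2$ and (by \eqref{aniso}) $u\equiv1\pmod4$, or $i\ge4$. Here $r\equiv1,9,4$ or $0\pmod{16}$.
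\item $\lambda=2$ and $j\ge6$, with $i=3$ and $u\equiv1\pmod8$, or $i\ge5$. Here $r\equiv8$ or $0\pmod{32}$.
\end{itemize}
All of these satisfy \eqref{flat}. Moreover $t\equiv\epsilon\pmod{2^a}$, by \eqref{aniso} if $a=2$ and by \eqref{standing} if $a=3$. By \eqref{equiv}, $M$ therefore represents $tp^2$ for every large prime $p$. There are infinitely many split primes and infinitely many inert ones, so $M$ represents $t$ by Lemma \ref{factor}. By \eqref{equiv}, this is (4). \qed
\end{pot}

\begin{remark}\label{misprint}
The theorem is false with $2^\alpha Q(\nu)$ in (3f). Take $N\cong\lan8,16,128\ran$ in a basis $e_1,e_2,e_3$, and $\nu=(e_1+e_3)/2$. Then \eqref{R1}--\eqref{R3} hold with $\alpha=4$ and $Q(\nu)=34$, so $a=3$. Also $Q(N_p)=\Z_p$ for odd $p$. The lattice $G_2$ has basis $e_2,\,16e_1-e_3$, so $G_2\cong\lan2^4,2^7\cdot17\ran$. It has norm $2^\alpha\Z_2$ and no value of order 5, so it does not represent $2^\alpha Q(\nu)=2^5\cdot17$. Thus the printed clause holds.

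However,
\[
8H(x,y,z)+17=(2x+1)^2+8y^2+16(2z+1)^2.
\]
If $H$ represented $(p^2-17)/8$ for a prime $p\equiv1\pmod8$, we would have $(p-4Z)(p+4Z)=X^2+8Y^2$ with $Z$ odd and $0<4Z<p$. The two factors are coprime and congruent to 5 modulo 8. Some prime congruent to 5 or 7 modulo 8 would then divide $X^2+8Y^2$ to an odd power, which is impossible. So $H$ is not almost universal.
\end{remark}

\end{document}
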